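# Stochastic β-relaxation as the exact finite-size limit of a microscopic glass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic β-relaxation (SBR) is the proposed description of the fluctuations that round off the mode-coupling transition. So far it has rested on field-theoretical arguments and on comparisons with simulations. Here it is proved for a family of reversible spin models with random $p$-spin kinetic constraints. At finite size $N$ the correlation obeys an exact two-time mode-coupling equation with binomial noise, and time-reversal symmetry forces this noise to be constant in the β regime. On times of order $N^{1/(4a)}$ the correlation then converges to the SBR solution, in law and with all its moments. This holds throughout the critical window, for one mean-field system and for any finite lattice of weakly coupled ones. No parameter is taken from simulations.

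---

Mode-Coupling Theory (MCT) of liquids [1], mean-field spin glasses with one step of replica symmetry breaking [2], and kinetically constrained models on trees [3] share one kind of dynamical transition. The correlation approaches a plateau as $t^{-a}$ and never leaves it. In finite systems only a crossover is seen, and the problem is to describe it.

Finite-size scaling at this transition has been related to random fluctuations of the critical point [4] and to a random-field spinodal [5]. Rizzo [6] gave the idea a dynamical form, SBR, in which the critical equation of MCT holds with a quenched Gaussian separation parameter. Its predictions for the mean correlation and its variance match simulations of the Fredrickson-Andersen model [7]. They also match simulations of the Ising 3-spin glass on the Bethe lattice [8], with one time scale fitted to mean-field data. More recently SBR has been obtained from a theory of fluctuations around MCT [9] and compared with simulated liquids [10].

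None of these derivations controls the terms that it neglects. For kinetically constrained models even the mean-field equation was obtained from a hierarchy observed numerically [11]. The rigorous finite-size results that we know concern the static core of random graphs [12].

In the following we prove the central claim of [7,8], that SBR gives the correlation and its fluctuations of all orders. We do so for a family of models introduced for the purpose. The family contains a model with the same exponent $a$ as that of [8], but it does not contain the Ising model itself.

We consider a finite set $X$ of cells with $N$ spins each. A single cell is the setting of [8]. Each spin $S_i$ takes $\Omega\ge N^{\ln N}$ values. The model is specified by a stochastic matrix $P$ on $X$ and a polynomial $\xi_N(y)=\sum_{k\ge1}c_ky^k$ with $c_k\ge0$. We write $\bar h_x=\sum_{x'}P_{xx'}h_{x'}$.

Let $i$ be a spin in cell $x$, and let $\mathbf j=(j_1,\dots,j_k)$ be an ordered tuple of spins in cells $x_1,\dots,x_k$. The coupling $J_{i\mathbf j}$ is a quenched random function of the values of the spins of $\mathbf j$ other than $i$. All values of all couplings are independent Poisson variables, with mean
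$$w_{i\mathbf j}=c_k\prod_{l=1}^k \frac{P_{xx_l}}{N}.$$
We call the current value $n_{i\mathbf j}=J_{i\mathbf j}(S)$ the number of *cages* that $\mathbf j$ imposes on $i$. A spin with no cages is *free*, and it draws a new uniform value at rate $\nu=e^{\xi_N(1)}$. Caged spins do not move.

The constraint on $i$ does not involve $S_i$, so the dynamics obeys detailed balance with respect to the uniform measure. We start from this measure. The order parameter is
$$C_x(t)=\frac1N\sum_{i\in x}\delta_{S_i(t),S_i(0)} .$$

The mean-field transition occurs at polynomials $\xi$, with nonnegative coefficients and $\xi(0)=0$, such that for some $q\in(0,1)$
$$\xi(q)=-\ln(1-q),\qquad \xi'(q)=\frac1{1-q},\qquad \xi(y)<-\ln(1-y)\ \text{ for } q<y<1. \tag{1}$$
We fix such a $\xi$, assume
$$\lambda\equiv\tfrac12\left[1+(1-q)^2\xi''(q)\right]<1,\tag{2}$$
and define $a\in(0,\frac12)$ by $\Gamma^2(1-a)/\Gamma(1-2a)=\lambda$. With $M=e^{\xi}$, the critical mean-field correlation solves
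$$f(t)+\int_0^tf(r)\,M(\phi_c(t-r))\,dr=1,\qquad f=-\dot\phi_c,\qquad\phi_c(0)=1. \tag{3}$$
We will show that $\phi_c(t)-q\sim(t_0/t)^a$ for some $t_0\in(0,\infty)$. Thus $t_0$ is fixed by the deterministic equation (3).

The critical window is
$$\xi_N=\Big(1+\frac{\sigma}{(1-q)^2\xi(q)\sqrt N}\Big)\xi,\qquad P=1+\frac{\delta}{1-q}\nabla^2,\qquad\delta=N^{-1/4}.$$
Here $\sigma$ is any real number, and $\nabla^2h_x=\sum_{x'}\alpha_{xx'}(h_{x'}-h_x)$ is any lattice Laplacian with $\alpha_{xx'}\ge0$. Set
$$t_G=t_0N^{1/(4a)},\qquad G_x(t)=N^{1/4}\,[\,C_x(t_Gt)-q\,].$$
In these units the SBR equations read
$$\sigma+s_x=-\nabla^2\hat g_x(t)-\lambda\hat g_x^2(t)+\frac{d}{dt}\int_0^t\hat g_x(t-r)\hat g_x(r)\,dr,\qquad\lim_{t\to0}t^a\hat g_x(t)=1. \tag{4}$$
Angle brackets denote the average over couplings, initial configurations and trajectories. Square brackets around $\hat g$ or $s$ denote the average over $s$.

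**Theorem.** *Assume (1) and (2).*

*(i) For every $s\in\mathbb R^X$, eq. (4) has exactly one solution that is non-increasing and continuously differentiable on $(0,\infty)$.*

*(ii) Let the $s_x$ be independent centred Gaussians with*
$$[s_x^2]=q(1-q)^3 .$$
*As $N\to\infty$, $G$ converges in law to $\hat g$, uniformly on compact subsets of $(0,\infty)$. Moreover, for every $n$ and all cells and positive times,*
$$\langle G_{x_1}(t_1)\cdots G_{x_n}(t_n)\rangle\to[\hat g_{x_1}(t_1)\cdots\hat g_{x_n}(t_n)]. \tag{5}$$

*(iii) If $G$ and $G'$ come from independent runs with the same couplings and initial configuration, then $\langle(G_x(t)-G'_x(t))^2\rangle\to0$.*

For 3-spin constraints, $\xi=cy^2$, the plateau equation $q=1-e^{-cq^2}$ is the one that locates the clustering transition of the diluted 3-spin model at zero temperature [13]. In the unscaled notation of [8] one finds
$$c=2.4554,\qquad q=0.7153,\qquad\lambda=\frac1{2q}=0.699,\qquad a=0.327,\qquad\Delta\sigma^2=\frac{0.0165}{N}.$$
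Mixtures $c_1y+c_2y^2$ satisfy (1) and (2) at every smaller $q$, with $c_2=q^{-2}[q/(1-q)+\ln(1-q)]$. Since $\lambda\to1$ as $q\to0$, they realize every $\lambda$ between $0.699$ and $1$, including the value $\lambda\approx0.73$ of [8].

The two observables tested in [8] follow from the theorem. Take one cell. By (5), the susceptibility $\chi_4=N(\langle C^2\rangle-\langle C\rangle^2)$ obeys
$$N^{-1/2}\chi_4(t_Gt)\to[\hat g^2(t)]-[\hat g(t)]^2 .$$
By (iii), the thermal noise at fixed initial configuration contributes nothing to this limit, as anticipated in [5].

For the plateau crossing, put $\Sigma=\sigma+s$. Uniqueness gives $\hat g(t)=|\Sigma|^{1/2}g_\pm(|\Sigma|^{1/(2a)}t)$, where $g_\pm$ solve (4) with $\Sigma=\pm1$. The Appendix shows that $g_+>0$, and that $g_-$ decreases to $-\infty$ with a single zero $t_*$. By monotone convergence $[\hat g(t)]\to-\infty$, so the mean correlation crosses the plateau on the scale $t_G$ for every $\sigma$. The time $\tau$ at which an individual run first reaches the plateau has the limit law
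$$\mathrm{Prob}(\tau\le t_Gt)\to\mathrm{Prob}\big(\sigma+s\le-(t_*/t)^{2a}\big).$$

We now turn to the proof. We observe the stationary dynamics on a window $[-T,T]$, where $T$ is a fixed multiple of $t_G$.

When a spin takes a value that it has never had, every coupling that depends on it is evaluated at a new argument. The probability that some spin repeats a value in the window is $O(NT^2/\Omega)$. This is smaller than any power of $N$, and we discard the event. The cages then form a reversible Markov chain: a move of spin $j$ redraws, from their Poisson laws, all $n_{i\mathbf j}$ with $j\in\mathbf j$ and $i\ne j$.

Let $\Phi_x(u,t)$ be the fraction of spins of cell $x$ that do not move in $(u,t]$, so that $C_x(t)=\Phi_x(0,t)$. With $M_N=e^{\xi_N}$, define $K$, $F$ and $\Psi$ by
$$K_x(r,t)=M_N(\bar\Phi_x(r,t)),\qquad F_x(u,t)+\int_u^tF_x(u,r)K_x(r,t)\,dr=1,\qquad \Psi_x(u,t)=1-\int_u^tF_x(u,r)\,dr. \tag{6}$$
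This is a two-time version of (3). The next lemma closes it exactly at finite $N$.

**Lemma 1.** *We have $0<F\le1$ and $0<\Psi\le1$. The function $\Psi$ is non-increasing in $t$, non-decreasing in $u$, and 1-Lipschitz in each. For each fixed $u$ there are independent uniform variables $U_i\in[0,1]$, one for each spin, such that*
$$\Phi_x(u,t)=\frac1N\#\{i\in x:\ U_i<\Psi_x(u,t)\}\quad\text{for all }t\in[u,T]. \tag{7}$$
*For each fixed $t$, the same identity holds with other independent uniform variables for all $u\le t$ that are not move times.*

*Proof.* Fix the move times of all spins. Attach to cell $x$ a tracer spin whose cages have the weights $w_{i\mathbf j}$ and are redrawn whenever a spin of $\mathbf j$ moves. Let $\chi(r)$ be the indicator that the tracer is free.

The lifetimes of its cages form a Poisson process of intervals. The mean number of them containing $[r,r']$ is $\xi_N(\bar\Phi_x(r,r'))$, which equals $\xi_N(1)$ for $r=r'$. An interval that contains $m\ge1$ of the points $r_1<\dots<r_n$ contains exactly $m-1$ consecutive pairs of them. Hence the mean number of intervals that meet these points is $n\xi_N(1)-\sum_{l<n}\xi_N(\bar\Phi_x(r_l,r_{l+1}))$, and
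$$\nu^n\,\mathbb E\,\chi(r_1)\cdots\chi(r_n)=\prod_{l=1}^{n-1}K_x(r_l,r_{l+1}).$$
This is the regenerative property of Poisson coverings [14]. Expanding the exponential below and comparing with the iteration of (6), we get
$$\Psi_x(u,t)=1+\sum_{n\ge1}(-1)^n\!\!\int\limits_{u<r_1<\dots<r_n<t}\ \prod_{l=1}^{n-1}K_x(r_l,r_{l+1})\,d^nr=\mathbb E\,e^{-\nu\int_u^t\chi}. \tag{8}$$
Since $\nu\,\mathbb E\chi=1$, the bounds and monotonicity properties follow.

Next, let $\mathcal F_t$ be generated by the move times in $(u,t]$ alone, with the cages hidden. Introduce a reference dynamics in which every spin moves at rate $\nu$, whether or not it is free. Under the reference law, given the move times, the cage histories of different spins are independent. The true law has density $\prod_iL_i$ with respect to it, where
$$L_i=e^{\nu\int_u^t(1-\chi_i)}\prod_{\text{moves }r\text{ of }i}\chi_i(r-)$$
and $\chi_i$ is the indicator that $i$ is free. Given the move times, $L_i$ depends only on the cages of $i$.

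Suppose that $i\in x$ has not yet moved. By Bayes' formula, given $\mathcal F_t$, its cage history has the law of the tracer's, reweighted by $e^{-\nu\int\chi}$. The $\mathcal F_t$-intensity of its first move is therefore
$$\nu\,\mathbb E[\chi_i(t)\mid\mathcal F_t]=\frac{F_x(u,t)}{\Psi_x(u,t)}=\dot\Lambda_x(t),\qquad\Lambda_x(t)=-\ln\Psi_x(u,t).$$

We finish with Meyer's time change [15]. Let $\tau_i$ be the first move of $i$ after $u$. Beyond $T$, give the remaining spins independent unit exponential waiting times and let $\Lambda_x$ grow at unit rate. No two $\tau_i$ coincide, so for $\theta_i\ge0$
$$\prod_i(1+\theta_i)^{\mathbf 1[\tau_i\le t]}\,e^{-\theta_i\Lambda_{x(i)}(t\wedge\tau_i)}$$
is a bounded martingale. Letting $t\to\infty$ shows that the $\Lambda_{x(i)}(\tau_i)$ are independent unit exponentials. As $\Lambda_x$ is strictly increasing, $U_i=e^{-\Lambda_{x(i)}(\tau_i)}$ gives (7).

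The last statement follows by time reversal, under which both the dynamics and the series (8) are invariant. ∎

We will compare (6) with deterministic systems
$$f_x(t)+\int_0^tf_x(r)\,M_x(\bar\phi_x(t-r))\,dr=1,\qquad f_x=-\dot\phi_x,\qquad\phi_x(0)=1, \tag{9}$$
where each $M_x$ is entire, has nonnegative Taylor coefficients, and satisfies $M_x(0)=1$. These are the overdamped MCT equations $\dot\phi_x+\phi_x+m_x*\dot\phi_x=0$, with the absolutely monotone kernels $m_x=M_x(\bar\phi_x)-1$. Götze and Sjögren [16] proved that such equations have a unique global solution, and that each $\phi_x$ is completely monotone. In particular $0\le\phi_x\le1$ and $0<f_x\le1$.

**Lemma 2.** *Let $R_x$ be non-decreasing Lipschitz functions. Suppose that, for all $x$ and all $u\le t$ in the window,*
$$K_x(u,t)\le R_x(\bar\Psi_x(u,t)),\qquad R_x(\bar\phi_x(t-u))\le M_x(\bar\phi_x(t-u)).$$
*Then $\Psi_x(u,t)\le\phi_x(t-u)$ in the window. The same holds with all three inequalities reversed.*

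*Proof.* Convolve the equation for $F_x(u,\cdot)$ with $f_x$ and use (9). This gives
$$\Psi_x(u,t)-\phi_x(t-u)=\iint\limits_{u<r<r'<t}F_x(u,r)\,\big\{K_x(r,r')-M_x(\bar\phi_x(r'-r))\big\}\,f_x(t-r')\,dr\,dr'.$$
Let $d(\ell)$ be the supremum of the positive part of the left side over all cells and all $t-u\le\ell$. The braces are at most $\mathrm{const}\cdot d(r'-r)$, and $0\le F,f\le1$. Hence $d(\ell)\le\mathrm{const}\int_0^\ell(\ell-r)\,d(r)\,dr$, and Gronwall's lemma gives $d=0$. The reversed case is identical. ∎

For a system (9) with $P=1+\delta\nabla^2/(1-q)$, put
$$\sigma_x=(1-q)^3\,(M_x(q)-M(q)),\qquad\eta=\max_x\sup_{[0,1]}|M_x'-M'|.$$
We say that the system has *size* $\epsilon$ if $|\sigma_x|\le\epsilon^2$, $\eta\le\epsilon$ and $\delta\le\epsilon$.

The next statement is the β-scaling law of MCT, due to Götze and usually derived by asymptotic expansion [1]. We need it with uniform bounds, so a proof is given in the Appendix.

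**Proposition 3.**

*(a) The limit $t_0^a=\lim_{t\to\infty}t^a(\phi_c(t)-q)$ exists and lies in $(0,\infty)$.*

*(b) For small $\epsilon$, every system of size $\epsilon$ obeys $|\phi_x(t)-q|\le\mathrm{const}\,(t^{-a}+\epsilon^{1+1/a}t)$ for all $t>0$.*

*(c) Part (i) of the Theorem holds. If $\delta\to0$, $\eta/\delta\to0$ and $\sigma_x/\delta^2\to\Sigma_x$, then $\delta^{-1}(\phi_x(t_0\delta^{-1/a}t)-q)$ converges, locally uniformly in $t>0$, to the solution of (4) with $\sigma+s=\Sigma$.*

*Proof of the Theorem.* We first show that the noise $D=\Phi-\Psi$ is nearly constant near the plateau.

For $N$ independent uniform variables, let $b(y)=N^{-1}\#\{U_i<y\}-y$. Outside an event of probability smaller than any power of $N$, we have for all $y,y'\in[0,1]$
$$|b(y)|\le N^{-1/2}\ln N,\qquad|b(y)-b(y')|\le N^{-1/3}|y-y'|+N^{-3/5}. \tag{10}$$
This follows from Bernstein's inequality on a grid of mesh $1/N$, and monotonicity in between. For the second bound the exponent is at least of order $N\cdot N^{-1/3}N^{-3/5}=N^{1/15}$.

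Apply (10) to the forward representation (7) from every point $u$ of a grid of mesh at most $1/N$ that contains $\pm T$. Apply it also to the backward representation from $t=T$. There are polynomially many such processes, so all the bounds hold together on a *good event* whose complement has probability smaller than any power of $N$.

The forward bound compares $D(u,t)$ with $D(u,T)$, and the backward bound compares $D(u,T)$ with $D(-T,T)$. Values of $u$ off the grid cost $O(1/N)$, because $\Phi$ is monotone and $\Psi$ is Lipschitz. Thus, on the good event and throughout the window,
$$|D_x(u,t)|\le2N^{-1/2}\ln N, \tag{11}$$
$$|D_x(u,t)-D_x(-T,T)|\le N^{-1/3}\big(\Psi_x(u,t)-\Psi_x(-T,T)\big)+3N^{-3/5}. \tag{12}$$

Next we locate $\Psi$ roughly. Fix $k$ such that $y^k$ appears in $\xi$. The Taylor coefficients of $y^k$ and $y^{2k}$ in $M$ are then positive, so small changes of them are allowed in (9).

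By (11), $K_x=M(\bar\Psi_x)+O(N^{-1/2}\ln N)$. The kernels $M(y)\pm N^{-1/2}(\ln N)^2y^k$ have size $N^{-1/4}\ln N$. By Proposition 3(b), their solutions at time $2T$ lie within
$$\rho=N^{-1/4}(\ln N)^{2+1/a}$$
of $q$, and so they exceed $q/2$ at all earlier times. Lemma 2 therefore applies with $R=M\pm\mathrm{const}\cdot N^{-1/2}\ln N$. It gives $|\Psi_x(-T,T)-q|\le\rho$, and hence $\Psi_x\ge q-\rho$ in the whole window.

We can now identify the random field. Let $b_x$ be the process of cell $x$ in the forward representation from $-T$, and set
$$s_x^N=(1-q)\sqrt N\,b_x(q).$$
These are independent centred and rescaled binomial variables, with variance $q(1-q)^3$. By (10), (12) and the rough bound,
$$|D_x(u,t)-b_x(q)|\le N^{-1/3}(\Psi_x(u,t)-q)+O(N^{-0.58}).$$
Average this with $P$, which changes $b_x(q)$ by $O(N^{-3/4}\ln N)$. Using $M'(q)=(1-q)^{-2}$, we obtain at $y=\bar\Psi_x(u,t)$
$$K_x(u,t)=M(y)+\frac{\sigma+s^N_x}{(1-q)^3\sqrt N}+O\big(N^{-1/3}|y-q|+N^{-0.58}\big).$$
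Since $y\ge q-\rho$ and $N^{-0.3}\rho\ll N^{-0.52}$, for large $N$ this lies between $M_x^-(y)$ and $M_x^+(y)$, where
$$M_x^\pm(y)=M(y)+\Big(\frac yq\Big)^k\Big\{\frac{\sigma+s_x^N}{(1-q)^3\sqrt N}\pm N^{-0.52}\pm N^{-0.3}(y^k-q^k)\Big\}.$$
Let $\phi^\pm$ solve (9) with these kernels. Lemma 2 with $R=M^\pm$, together with (11), gives throughout the window
$$\phi_x^-(t-u)-2N^{-1/2}\ln N\ \le\ \Phi_x(u,t)\ \le\ \phi_x^+(t-u)+2N^{-1/2}\ln N. \tag{13}$$

For both kernels, $\eta=O(N^{-0.3})=o(\delta)$ and $\sigma_x/\delta^2=\sigma+s_x^N+o(1)$. Proposition 3(c) holds along every convergent sequence of parameters. The convergence is therefore uniform for bounded $s^N$, and the limit is continuous in $s^N$. By (13), $G$ is within $o(1)$ in probability of the solution of (4) with field $s^N$. The central limit theorem for $s^N$ now gives convergence in law.

On the good event the kernels have size $\mathrm{const}\cdot N^{-1/4}(1+|s^N|)^{1/2}$. Proposition 3(b) and (13) then bound $|G_x(t)|$ by a fixed power of $1+|s^N|$, times a constant, and all moments of $s^N$ are bounded uniformly in $N$. Off the good event, $|G|\le N^{1/4}$. All powers of $G$ are thus uniformly integrable, which proves (5).

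Finally, given the couplings and $S(0)$, the future and the reversed past are two independent runs, by reversibility. Their correlations $\Phi(0,t)$ and $\Phi(-t,0)$ obey (13) with the same $s^N$. This and uniform integrability prove (iii). ∎

The proof shows where the quenched disorder of SBR comes from. It is the binomial fluctuation of the number of spins that survive down to the plateau. Lemma 1 makes it nearly independent of the final time, and detailed balance makes it nearly independent of the initial time as well. The mean-field dynamics then amplifies this $N^{-1/2}$ fluctuation into an $N^{-1/4}$ effect.

The theorem covers the β regime, finite lattices, and spins with many states. A proof for Hamiltonian spin glasses such as that of [8] remains open. So does the α regime, where the field is not expected to stay constant. Equations (6) and (7) are exact for the cage chain at all times, and they offer a starting point for that problem.

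## Appendix: proof of Proposition 3

For non-increasing functions, integrable at the origin, define the symmetric bilinear form
$$Q[g,h](t)=-\int_0^tg'(r)\,\big(h(t-r)-h(t)\big)\,dr=\iint\limits_{r,r'<t<r+r'}g'(r)h'(r')\,dr\,dr',$$
and write $Q[g]=Q[g,g]$. This way of writing the memory term also appears in [11]. Integration by parts gives $(g*g)'=g^2-Q[g]$. Hence $Q[t^{-a}]=(1-\lambda)t^{-2a}$, and (4) with $\Sigma=\sigma+s$ reads
$$Q[\hat g_x]=(1-\lambda)\hat g_x^2-\Sigma_x-\nabla^2\hat g_x. \tag{A1}$$
If $g(t)=h(t)$, then
$$Q[g](t)-Q[h](t)=-\int_0^t(g+h)'(r)\,(g-h)(t-r)\,dr. \tag{A2}$$
This is nonnegative when $g\ge h$ on $(0,t)$.

*Step 1: expansion.* Put $g=\phi-q$, $|g|=\max_x|g_x|$ and $\mu_x(y)=(1-q)^2(M_x(q+y)-M_x(q))$. By (1) and (2),
$$\mu_x(y)=y+\frac{\lambda y^2}{1-q}+O(|y|^3+\eta|y|),\qquad\mu_x'(y)=1+O(|y|+\eta).$$
Equation (9) is equivalent to the first equality in
$$\begin{aligned}(1-q)^2f_x+Q[g_x,\mu_x(\bar g_x)]&=(1-q)^2\big\{1-(1-q-g_x)M_x(q+\bar g_x)\big\}\\&=(1-\lambda)g_x^2-\sigma_x-\delta\nabla^2g_x+O\big(|g|^3+(|\sigma_x|+\eta)|g|+\delta|g|^2\big).\end{aligned}\tag{A3}$$

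Suppose that $|g(r)|\le Br^{-a}$ for $r\le t$, with $t\ge1$. Convexity gives $f_x(r)\le2(g_x(r/2)-g_x(r))/r=O(r^{-1-a})$. Inserting this in the double integral yields
$$Q[g_x,\mu_x(\bar g_x)]-Q[g_x]=O\big(t^{-3a}+(\eta+\delta)t^{-2a}\big).$$
The integrals converge because $2a<1$, which also gives $f_x(t)=O(t^{-3a})$. So, with constants depending on $B$,
$$Q[g_x]-(1-\lambda)g_x^2+\sigma_x+\delta\nabla^2g_x=O\big(t^{-3a}+(|\sigma_x|+\eta)t^{-a}+\delta t^{-2a}\big). \tag{A4}$$

Now let $H_x(t)=t^ag_x(t)$, and use (A2) with $h(r)=H_x(t)r^{-a}$. For a system of size $\epsilon$ and $1\le t\le\epsilon^{-1/a}$, (A4) becomes
$$\int_0^1W_t(z)\,\big(H_x(zt)-H_x(t)\big)\,dz=O(t^{-a}+\epsilon t^a), \tag{A5}$$
where
$$W_t(z)=z^{-a}\big\{t^{1+a}f_x(t-zt)+aH_x(t)(1-z)^{-1-a}\big\}.$$
If $H_x(t)$ is bounded below by a positive constant, then $W_t(z)$ lies between two positive multiples of $z^{-a}(1-z)^{-1-a}$.

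*Step 2: the critical solution is of order $t^{-a}$.* Take $g=\phi_c-q$ and drop the cell index. The left side of (A3) is positive and the right side vanishes at $g=0$, so $g>0$. By (3), the limit $\phi_\infty$ satisfies $(1-\phi_\infty)M(\phi_\infty)=1$, so $g\to0$ by (1).

Choose $\gamma$ such that $1\le\mu'(y)\le1+\gamma y$ for $0\le y\le1-q$, and such that the right side of (A3) lies between $(1-\lambda)g^2(1-\gamma g)$ and $(1-\lambda)g^2(1+\gamma g)$.

For the upper bound, let $h=g+\kappa g^2$ with $\kappa>\gamma$. Since $g(r)\ge g(t)$ for $r<t$, the double integral gives
$$Q[h]\ge\frac{(1+2\kappa g)^2}{1+\gamma g}\,Q[g,\mu(g)].$$
If $t^ah$ were unbounded, there would be arbitrarily large $t$ at which it is maximal over $(0,t]$. At such times (A2) gives $Q[h]\le(1-\lambda)h^2$. At the same times $(t^ah)'\ge0$ and $t^ag$ is bounded below, so $f\le ag/t=o(g^3)$. Then (A3) implies
$$(1+2\kappa g)^2\,(1-\gamma g-o(g))\le(1+\gamma g)(1+\kappa g)^2 .$$
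At first order in $g$ this contradicts $\kappa>\gamma$. Hence $g\le Bt^{-a}$ for some $B$.

For the lower bound, note that (A3) and $\mu'\ge1$ now give
$$Q[g]/g^2\le(1-\lambda)(1+\gamma Bt^{-a}).$$
Let $\omega(r)=r^{-a}+\kappa r^{-2a}$ with $2\kappa>\gamma B$, and let $\omega_1(r)=\omega(\max(r,1))$. For $r<t$ we have $|(r^{-2a})'|\ge2t^{-a}|(r^{-a})'|$, so $Q[\omega]\ge(1-\lambda)(t^{-2a}+4\kappa t^{-3a})$. Replacing $\omega$ by $\omega_1$ costs $O(t^{-1-a})=o(t^{-3a})$. Hence
$$Q[\omega_1]/\omega_1^2\ge(1-\lambda)\big(1+2\kappa t^{-a}+o(t^{-a})\big).$$
If $\liminf t^ag=0$, there would be arbitrarily large $t$ at which $g/\omega_1$ is minimal over $(0,t]$. There (A2) gives $Q[g]/g^2\ge Q[\omega_1]/\omega_1^2$, contradicting the last two displays.

*Step 3: stability.* Fix $A>0$, $B\ge2A$ and $0<\theta<A/4$. We claim that the following holds for all large $L$ and every system of size $\epsilon\geq0$. Suppose that $t_1\ge L$ and that, in every cell,
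$$|H_x|\le B\ \text{ on }(0,t_1],\qquad|H_x-A|\le\theta\ \text{ on }[t_1/L,t_1].$$
Then $|H_x-A|\le2\theta$ on $[t_1,\epsilon^{-1/a}/L]$.

We use the non-decreasing barrier
$$\ell(r)=\theta+\frac\theta2\Big(1-\min\{1,(t_1/2r)^a\}\Big)+\frac\theta2L^a\epsilon r^a,$$
which is at most $2\theta$ in this range. Suppose that $|H_x-A|$ first reaches $\ell$, in some cell, at a time $t>t_1$. Say $H_x(t)=A+\ell(t)$; the other sign is symmetric. Up to time $t$ we have $|H|\le B$, and $H_x(t)\ge A/2$, so (A5) and the bounds on $W_t$ apply.

For $zt\ge t_1/L$ we have $H_x(zt)-H_x(t)\le\ell(zt)-\ell(t)\le0$. For $\frac14\le z\le\frac12$, more precisely,
$$\ell(zt)-\ell(t)\le-\frac\theta2(1-2^{-a})\big\{(t_1/t)^a+L^a\epsilon t^a\big\}.$$
The remaining range $z<t_1/(Lt)$ contributes $O((t_1/(Lt))^{1-a})$. As $1-a>a$, the left side of (A5) is at most
$$-\gamma_1\theta\big\{(t_1/t)^a+L^a\epsilon t^a\big\}+\gamma_2L^{a-1}(t_1/t)^a,$$
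with $\gamma_1,\gamma_2>0$ independent of $L$. The right side is $O(L^{-a}(t_1/t)^a+\epsilon t^a)$. For large $L$ this is a contradiction, which proves the claim.

*Step 4: proof of (a).* For the critical solution, let $A=\limsup H\in(0,\infty)$ and choose $t_n\to\infty$ with $H(t_n)\to A$. The function $tH'(t)$ is bounded. So, along a subsequence, $H(zt_n)$ converges locally uniformly on $(0,1]$ to a continuous function $H_\infty\le A$.

In (A5) with $\epsilon=0$, the integrand is dominated by $\mathrm{const}\cdot z^{-a}(1-z)^{-a}$, and its positive part tends to zero. The integral of its negative part must then also tend to zero. The lower bound on $W_t$ gives $H_\infty\equiv A$.

Step 3 now applies with $t_1=t_n$, for every small $\theta$ and large $n$. Hence $H\to A$, and we set $t_0^a=A$.

*Step 5: proof of (b).* On a fixed time interval, the solution of a system of size $\epsilon$ tends uniformly to $\phi_c$ as $\epsilon\to0$, by Gronwall's lemma. Combining this with Steps 3 and 4, for each small $\theta$ there are $L$ and $t_1$ such that, for all small $\epsilon$,
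$$|H_x|\le B\ \text{ on }(0,t_1],\qquad|H_x-t_0^a|\le2\theta\ \text{ on }[t_1,\epsilon^{-1/a}/L]. \tag{A6}$$
Fix one such $\theta$. At time $\epsilon^{-1/a}/L$ we have $0<g_x=O(\epsilon)$ and $f_x=O(\epsilon^{1+1/a})$. At later times $g_x$ lies below this value and, by convexity, above its tangent line there. This proves (b).

*Step 6: proof of (c).* The systems considered have size $O(\delta)$. By (b) and convexity, on any bounded interval the rescaled functions are $O(t^{-a})$ and their derivatives are $O(t^{-1-a})$. The derivatives are completely monotone up to sign, so a subsequence converges in $C^1$ on compact subsets of $(0,\infty)$.

By (A6), the limit obeys $t^a\hat g_x\to1$ as $t\to0$. At times of order $\delta^{-1/a}$ the error in (A4) is $o(\delta^2)$, so dominated convergence gives (A1). The choice $M_x=M+\Sigma_x\delta^2(1-q)^{-3}(y/q)^k$ shows that a solution exists for every $\Sigma$.

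For uniqueness, let $g$ and $h$ be two solutions, and take $0<\vartheta<1$. The function $h_\vartheta(t)=h(\vartheta t)$ also solves (A1), and it exceeds $g$ near $t=0$. Suppose that the two first touch at time $t$ in cell $x$. There (A2) gives $Q[h_\vartheta]>Q[g]$, while $\nabla^2(h_\vartheta-g)\ge0$. This contradicts (A1).

So $h_\vartheta>g$ everywhere. Letting $\vartheta\to1$ and exchanging the roles gives $g=h$. Uniqueness also shows that the whole sequence converges. ∎

It remains to check the properties of $g_\pm$ used for the crossing time. Since $Q\ge0$, (A1) gives $(1-\lambda)g_+^2\ge1$, so $g_+$ stays positive. The integrated form of (4) for $g_-$ is
$$-t+\lambda\int_0^tg_-^2\,dr=(g_-*g_-)(t).$$
If $g_-$ had a finite limit $g_\infty$, dividing by $t$ would give $(1-\lambda)g_\infty^2=-1$, which is impossible. Hence $g_-\to-\infty$. Being a limit of convex functions, $g_-$ is convex, so it is strictly decreasing and has exactly one zero.
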